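\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}

\begin{document}

\title[The fractional unstable obstacle problem]{Free boundary regularity in the fractional unstable obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that flat free boundaries of $(-\Delta)^su=\chi_{\{u>0\}}$ are smooth when $0<s\le\frac12$. For minimizers and every $s\in(0,1)$, the free boundary is smooth in the plane, and in $\R^n$ its singular set has dimension at most $n-3$. This bound is attained for $s$ close to $1$.
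\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is about the free boundary $\p\{u>0\}$ in the fractional unstable obstacle problem
\begin{equation}\label{eq}
(-\Delta)^su=\chi_{\{u>0\}}\quad\text{in }\Omega\subset\R^n,\qquad n\ge2,\quad 0<s<1,
\end{equation}
a model for boundary combustion introduced by Allen and Smit Vega Garcia \cite{AS}. When $s\le\frac12$ solutions need not be Lipschitz, and the implicit function theorem gives no information on the free boundary.

We begin with a regularity theorem for this range. Let $K(x)=|x|^{2s-n}$. For a measurable set $E$, let $\p E$ be the set of points $x$ such that $0<|E\cap B_r(x)|<|B_r|$ for all $r>0$. We call $(E,u)$ a \emph{solution} in $\Omega$ if
\begin{equation}\label{pot}
u-K*\chi_{E\cap B}\in C^\infty(B)\quad\text{for every ball }B\Subset\Omega,
\end{equation}
and $u=0$ on $\p E\cap\Omega$. Up to a constant factor, \eqref{eq} gives a solution with $E=\{u>0\}$. The definition asks for neither minimality nor a sign condition.

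\begin{thm}\label{T1}
Let $0<s\le\frac12$ and let $(E,u)$ be a solution in $B_2$. Assume that $f=K*\chi_{E\cap B_2}-u$ satisfies $|\nabla f|+|D^2f|\le M$ in $B_1$. There is $\eps_0>0$, depending on $n,s,M$, such that if
\begin{equation}\label{flat}
\{x_n<-\eps_0\}\subset E\subset\{x_n<\eps_0\}\quad\text{in }B_1,
\end{equation}
then in $B_{1/2}$ the set $E$ is the subgraph of a $C^\infty$ function.
\end{thm}

The idea is to read the condition $u=0$ on $\p E$ as the equation of a nonlocal minimal surface of \emph{negative} order. The improvement of flatness of Caffarelli, Roquejoffre and Savin \cite{CRS} produces a H\"older exponent below the order, so it does not apply. Caffarelli, De Silva and Savin \cite{CDS} removed this restriction for positive orders, by truncating the kernel and treating the far field as a Lipschitz right hand side. We use their idea for $s<\frac12$. For $s=\frac12$ the linearized operator has order zero, and we follow instead the logarithmic growth of the gradient of the far field, in the spirit of Andersson, Shahgholian and Weiss \cite{ASW}.

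With Theorem \ref{T1} available, we turn to minimizers. As in \cite{AS} we use the extension of \cite{CS} and consider
$$
J(U,r)=\frac12\int_{\mathcal B_r^+}y^{1-2s}|\nabla U|^2\,dx\,dy-\int_{B_r}U^+(x,0)\,dx,
$$
where $\mathcal B_r^+$ is the half ball in $\R^n\times(0,\infty)$. Competitors have the same values on the spherical part of the boundary.

For $s=1$, Monneau and Weiss \cite{MW} proved that minimizers in the plane have no singular points. Whether minimizers can have singular points for $s<1$ is left open in \cite{AS}. It is shown there that for $s>\frac12$ the set $\{u=|\nabla u|=0\}$ has dimension at most $n-2$, and that for $s\le\frac12$ some singular solutions are stable. To our knowledge, for $s\le\frac12$ no part of the free boundary of a general minimizer was known to be smooth. The same difficulty is pointed out in \cite{GLL} for the fractional composite membrane, which we do not treat here.

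\begin{thm}\label{T2}
Let $0<s<1$, let $U$ minimize $J(\cdot,1)$, and let $u=U(\cdot,0)$. Then $\{u=0\}\cap B_1$ is a $C^\infty$ hypersurface outside a relatively closed set $\Sigma$. The set $\Sigma$ is empty if $n=2$, and has Hausdorff dimension at most $n-3$ if $n\ge3$.

If $n\ge3$ and $s$ is close to $1$, there is a minimizer whose free boundary is singular along an $(n-3)$-dimensional plane.
\end{thm}

Thus singular points never occur in the plane, and can occur in $\R^3$. We do not know whether the bound $n-3$ is attained for every $s$.

Both theorems have consequences for patch solutions of the generalized surface quasi-geostrophic equation $\theta_t+\nabla^\perp(-\Delta)^{-s}\theta\cdot\nabla\theta=0$, which is the SQG equation when $s=\frac12$. A bounded set $E\subset\R^2$ is a \emph{rotating patch} if $K*\chi_E+\omega|x|^2$ is locally constant on $\p E$ for some $\omega\in\R$.

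\begin{cor}\label{C1}
Let $n=2$.
\begin{enumerate}
\item If $s\le\frac12$, a rotating patch which is a Lipschitz domain has $C^\infty$ boundary.
\item Let $0<s<1$, let $D$ be a bounded open set, and let $G(x,y)-K(x-y)$ be symmetric and smooth on $\overline D\times\overline D$. If $E$ maximizes $\iint_{E\times E}G$ among the subsets of $D$ with given $|E|$ and $\int_E|x|^2$, then $\p E\cap D$ is $C^\infty$.
\end{enumerate}
\end{cor}

Smoothness was known for patches obtained by perturbation, see \cite{CCG,CQZZ}. Part (2) applies to the co-rotating patches of \cite{GGS}. Part (1) is in contrast with the Euler equation, for which rotating patches can have corners \cite{HTZ}; see also \cite{WZZ}.

Section 2 contains the proof of Theorem \ref{T1} and the regularity of Lipschitz free boundaries. In Section 3 we classify minimizing cones in the plane, construct a singular one in $\R^3$, and deduce Theorem \ref{T2} and Corollary \ref{C1}.

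\section{The regularity problem for flat free boundaries}

We first fix the notation. We set
$$\gamma=2s,\qquad\sigma=1-\gamma,$$
and call a constant universal if it depends only on $n$ and $s$. We write $x=(x',x_n)$, $B_r'$ for balls in $\R^{n-1}$, $\C E$ for the complement of $E$, and $P_e=\{x\cdot e<0\}$. We modify $E$ on a null set so that $\chi_E$ is locally constant off $\p E$. In any dimension, $\zeta$ denotes a smooth nonincreasing function of $|z|$, equal to $1$ for $|z|\le\frac12$ and to $0$ for $|z|\ge1$. On $\R^{n-1}$ we use the measure
$$d\mu(z)=K(z,0)\,dz=|z|^{-(n-1)-\sigma}dz.$$

The following oscillation lemma is a variant of the argument of Silvestre \cite{S}. It allows for multivalued graphs.

\begin{lem}\label{osc}
Let $0<\sigma<1$, $\lambda>0$ and $\eps\ge0$. Let $-1\le w_-\le w\le w_+\le1$ be measurable functions on $B_4'$, with $w_-$ and $-w_+$ lower semicontinuous. Assume that for all $x\in B_3'$
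\begin{multline}\label{sup}
\lambda\int_{\eps<|z|<1/2}(w(x+z)-w_-(x))^+d\mu\\
\le1+\int_{|z|<1}(w_-(x)-w_-(x+z))^+d\mu,
\end{multline}
and that the same holds with $(-w,-w_+)$ in place of $(w,w_-)$. Then
$$w_+(x)-w_-(y)\le C(|x-y|+\eps)^\alpha\quad\text{for }x,y\in B_2',$$
where $C$ and $\alpha>0$ depend on $n,\sigma,\lambda$.
\end{lem}

\begin{proof}
Take a point of $B_2'$ as the origin. For $\rho$ small define $\alpha$ by $\rho^\alpha=1-\rho/2$, so that $\alpha\le\sigma/2$. Suppose that for $0\le j\le k$ the values of $w_\pm$ in $\overline{B'}_{\rho^j}$ lie in an interval $[a_j,a_j+2\rho^{j\alpha}]$. This is true for $k=0$. It suffices to extend it to $j=k+1$ whenever $\eps\le\rho^{k+1}/4$.

Let $r=\rho^k$. By symmetry we may assume that $w\ge a_k+r^\alpha$ on half of $B'_{\rho r}$. We claim that $w_-\ge a_k+\rho r^\alpha$ in $\overline{B'}_{\rho r}$, which gives the next interval. If not, $w_-+r^{\alpha-1}|x|$ attains its minimum over $\overline{B'}_r$ at a point $\bar x$ with
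$$|\bar x|<2\rho r,\qquad w_-(\bar x)<a_k+2\rho r^\alpha.$$
The difference $w_-(\bar x)-w_-(\bar x+z)$ is at most $r^{\alpha-1}|z|$ for $|z|\le r/2$. By the induction hypothesis it is at most $8|z|^\alpha$ for $r/2\le|z|\le1$. Hence at $\bar x$ the right side of \eqref{sup} is at most $Cr^{\alpha-\sigma}$, with $C$ independent of $\rho$. The left side is at least $c\lambda r^\alpha(\rho r)^{-\sigma}$, a contradiction for $\rho$ small.
\end{proof}

For $s<\frac12$ we say that $E$ is \emph{$\eps$-flat in the direction $e$} if $0\in\p E$ and
\begin{gather}
(E\triangle P_e)\cap B_8\subset\{|x\cdot e|\le\eps\},\qquad
\int_{\C B_8}\frac{|\chi_E-\chi_{P_e}|}{|x|^{n+\sigma}}\,dx\le\eps,\label{H1}\\
\Big|\int_E\big(K(x-y)-K(\bar x-y)\big)dy\Big|\le\eps|x-\bar x|\quad\text{for }x,\bar x\in\p E\cap B_8.\label{H2}
\end{gather}
The weight in \eqref{H1} decays like $\nabla K$ rather than $K$. This choice, and the three steps of the next proof, come from \cite{CDS}.

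\begin{lem}\label{imp1}
Let $s<\frac12$ and $\beta=\sigma/2$. There are universal $\eps_1,\rho,C$ such that if $E$ is $\eps$-flat in the direction $e$ and $\eps\le\eps_1$, then $E/\rho$ is $\rho^\beta\eps$-flat in a direction $e'$ with $|e'-e|\le C\eps$.
\end{lem}

\begin{proof}
Under the rescaling, \eqref{H2} improves by the factor $\rho^\sigma$. So only \eqref{H1} needs proof. Let $e=e_n$ and $P=P_{e_n}$.

\smallskip
\textbf{Step 1 -- Truncation.} Let $K_T(z)=K(z)\zeta(z')\zeta(z_n)$ and
$$N(x)=K_T*(\chi_E-\tfrac12)(x)=\int\big(\chi_E(y)-\chi_{\{y_n<x_n\}}\big)K_T(x-y)\,dy.$$
We have $|\nabla(K-K_T)(z)|\le C(1+|z|)^{-n-\sigma}$. Thus $\chi_E*\nabla(K-K_T)$ is bounded. Its horizontal components vanish when $E=P$, so by \eqref{H1} they are at most $C\eps$ in $B_4$. Together with \eqref{H2} this gives
\begin{equation}\label{Nlip}
|N(x)-N(\bar x)|\le C(\eps|x'-\bar x'|+|x_n-\bar x_n|)\quad\text{for }x,\bar x\in\p E\cap B_4.
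\end{equation}

For $x'\in B_4'$ let $\eps w_-(x')$ and $\eps w_+(x')$ be the least and the greatest $x_n\in[-1,1]$ with $(x',x_n)\in\p E$, and let
$$\eps w(x')=\int_{-1}^1(\chi_E-\chi_P)(x',t)\,dt.$$
Then $-1\le w_-\le w\le w_+\le1$, and $w_-$, $-w_+$ are lower semicontinuous. Let $x=(x',\eps w_-(x'))$ with $x'\in B_3'$. On the vertical segment over $x'+z$, the part of $E$ above $x_n$ has length at least $\eps(w(x'+z)-w_-(x'))^+$. The part of $\C E$ below $x_n$ has length at most $\eps(w_-(x')-w_-(x'+z))^+$. Therefore
\begin{multline}\label{Nlow}
\frac{N(x)}\eps\ge\int\Big[(w(x'+z)-w_-(x'))^+K(z,2\eps)\\
-(w_-(x')-w_-(x'+z))^+K(z,0)\Big]\zeta(z)\,dz.
\end{multline}
A symmetric upper bound holds on the graph of $\eps w_+$.

The minimum of $w_-+3|x'|$ is attained in $B_1'$, and there \eqref{Nlow} gives $N\ge-C\eps$. In the same way $N\le C\eps$ at some point of $\p E\cap B_4$. By \eqref{Nlip},
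\begin{equation}\label{Nbd}
|N|\le C\eps\quad\text{on }\p E\cap B_4.
\end{equation}

\smallskip
\textbf{Step 2 -- Decay of oscillation.} For $|z|>\eps$ we have $K(z,2\eps)\ge cK(z,0)$. By \eqref{Nlow} and \eqref{Nbd}, Lemma \ref{osc} applies with a universal $\lambda$.

\smallskip
\textbf{Step 3 -- Compactness.} Suppose that the conclusion fails for sets $E_k$ with $\eps_k\to0$, where $\rho$ and $C$ are fixed below. By Step 2, along a subsequence $w^k_\pm$ converge uniformly in $B_2'$ to the same function $v$, with $v(0)=0$ and $\|v\|_{C^\alpha}\le C$. By \eqref{Nlip} and \eqref{Nbd} we may also assume that $\eps_k^{-1}N_k(x',\eps_kw^k_\pm(x'))$ converge uniformly to the same function $g$, with
\begin{equation}\label{gmod}
|g|\le C,\qquad|g(x')-g(y')|\le C(|x'-y'|+|v(x')-v(y')|).
\end{equation}
We claim that, in the viscosity sense,
\begin{equation}\label{lin}
\int(v(x'+z)-v(x'))\zeta(z)\,d\mu(z)=g(x')\quad\text{in }B_1'.
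\end{equation}
Let $\psi$ be smooth and touch $v$ strictly from below at $x_0'$, in $B'_{2\delta}(x_0')$. Then $w^k_--\psi$ has minimum points $x_k'\to x_0'$ in this ball. We write \eqref{Nlow} at $x_k'$. For $|z|<\delta$, both $w^k(x_k'+z)-w^k_-(x_k')$ and $w^k_-(x_k'+z)-w^k_-(x_k')$ are at least $\psi(x_k'+z)-\psi(x_k')$, which is $\mu$-integrable since $\sigma<1$. For $|z|\ge\delta$ we use the uniform convergence. In the limit we obtain the supersolution inequality. The subsolution inequality is symmetric.

Multiply $v$ by a cutoff which is supported in $B_2'$ and equals $1$ in $B'_{7/4}$. Then \eqref{lin} says that in $B'_{1/2}$ the function $(-\Delta)^{\sigma/2}v$ is a linear combination of $g$, $v$ and a smooth function with universal bounds. Recall the interior Schauder estimate: a bounded solution of $(-\Delta)^{\sigma/2}v\in C^\tau$ is of class $C^{\tau+\sigma}$, if $\tau\in(0,1)$ and $\tau+\sigma\ne1$ (see \cite[Chapters 2 and 3]{FR}). By \eqref{gmod}, finitely many applications give a universal bound for $v$ in $C^{1,\beta'}(B'_{1/4})$, where $\beta'=3\sigma/4$.

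Let $\nu_k$ be the unit vector in the direction $(-\eps_k\nabla v(0),1)$. Then $|\nu_k-e_n|\le C\eps_k$ and
$$(E_k\triangle P_{\nu_k})\cap B_1\subset\{|x\cdot\nu_k|\le C\eps_k|x|^{1+\beta'}+o(\eps_k)\}.$$
Consequently
$$\rho^\sigma\int_{\C B_{8\rho}}\frac{|\chi_{E_k}-\chi_{P_{\nu_k}}|}{|x|^{n+\sigma}}dx\le C\eps_k\rho^\sigma\Big(1+\int_\rho^1r^{\beta'-\sigma-1}dr\Big)+o(\eps_k).$$
So $E_k/\rho$ satisfies \eqref{H1} in the direction $\nu_k$ with the constant $C\rho^{\beta'}\eps_k+o(\eps_k)$. If $C\rho^{\beta'}<\rho^\beta$, this is a contradiction.
\end{proof}

For $s=\frac12$ the gradient of $K$ is not integrable at infinity, and we expand the far field to one more order. Let $E$ be bounded with $0\in\p E$. Assume that $u=K*\chi_E-f$ vanishes on $\p E\cap B_{1/4}$ and that $|D^2f|\le M$ in $B_{1/4}$. For $r\le\frac14$ set
$$K_r=K\,\zeta(\cdot/r),\qquad N_r=K_r*(\chi_E-\tfrac12),\qquad g_r=u-N_r,$$
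\begin{equation}\label{pr}
p_r=-\nabla g_r(0)=\nabla f(0)+\int_E\nabla(K-K_r).
\end{equation}
By the divergence theorem, there is $c_0=c_0(n)>0$ such that
\begin{equation}\label{half}
\int_{P_e}\nabla(K_r-K_{\rho r})=c_0\log(1/\rho)\,e.
\end{equation}
Given $T\ge1$, we call the triple $(r,e,\eps)$ \emph{admissible} if $Mr\le\eps$ and
\begin{gather}
E\triangle P_e\subset\big\{|x\cdot e|\le\eps r\max(1,|x|/r)^{3/2}\big\},\label{A1}\\
p_r\cdot e\ge T\log(1/\eps).\label{A2}
\end{gather}

\begin{lem}\label{imp2}
Let $s=\frac12$. There are universal $T,\eps_1,\rho,\beta,C>0$ such that if $(r,e,\eps)$ is admissible and $\eps\le\eps_1$, then $(\rho r,e',\rho^\beta\eps)$ is admissible for some $e'$ with $|e'-e|\le C\eps$.
\end{lem}

\begin{proof}
Let $S=B_r\cap\{|x\cdot e|\le\eps r\}$, a convex set which contains $\p E\cap B_r$. By \eqref{A1},
$$|N_r|\le\int_{B_r\cap\{|z\cdot e|\le4\eps r\}}K\le Cr\eps\log(1/\eps)\quad\text{in }S.$$
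Since $|D^2(K-K_r)(z)|\le C(r+|z|)^{-n-1}$, the conditions \eqref{A1} and $Mr\le\eps$ give
$$D^2g_r=\chi_{P_e}*D^2(K-K_r)+O(\eps/r)\quad\text{in }B_r.$$
The first term has Lipschitz constant $C/r^2$. It vanishes on $e^\perp$, because $D^2(K-K_r)$ is even and has integral zero. Hence $|D^2g_r|\le C\eps/r$ in $S$. For $x\in\p E\cap B_r$ the equality $u(x)=u(0)$ now yields $|p_r\cdot x|\le Cr\eps\log(1/\eps)$. Setting $e'=p_r/|p_r|$ and using \eqref{A2}, we get
$$\p E\cap B_r\subset\{|x\cdot e'|\le C\eps r/T\}.$$
There is a point of $\p E\cap S$ over each point of $e^\perp\cap B_{r/2}$, and $e'\cdot e>0$. Therefore $|e'-e|\le C\eps$. It follows that on $E\triangle P_{e'}$
$$|x\cdot e'|\le C\eps r/T\quad\text{if }|x|<r,\qquad|x\cdot e'|\le C\eps r(|x|/r)^{3/2}\quad\text{if }|x|\ge r,$$
with $C$ independent of $T$. Choose $\rho$ with $C\rho^{1/2}\le\frac12$, and then $T$ with $C/T\le\rho/2$. Then \eqref{A1} holds for $(\rho r,e',\eps/2)$. By \eqref{pr} and \eqref{half}, for $\eps_1$ small,
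$$p_{\rho r}\cdot e'\ge|p_r|+c_0\log(1/\rho)-C(\rho)\eps\ge T\log(1/\eps)+\tfrac{c_0}2\log(1/\rho).$$
It remains to take $\beta\in(0,1)$ with $T\beta\le c_0/2$ and $\rho^\beta\ge\frac12$.
\end{proof}

Next we pass to higher regularity, for any $s\in(0,1)$. Let $(E,u)$ be a solution such that, near $0\in\p E$, the set $E$ is the subgraph of a function $\phi$ with Lipschitz constant at most $L$, where $L\ge1$. After a dilation this holds in as large a ball as we wish. We truncate $K$ by the factor $\zeta(z')\zeta(z_n/2L)$ and integrate in the vertical direction. Writing now $x$ for points of $\R^{n-1}$, the condition $u=0$ on $\p E$ becomes
\begin{equation}\label{graph}
\int\Psi\Big(\frac{\phi(x+z)-\phi(x)}{|z|}\Big)|z|\,\zeta(z)\,d\mu(z)=g(x,\phi(x))\quad\text{in }B_5'.
\end{equation}
Here $\Psi(t)=\int_0^t(1+\tau^2)^{(\gamma-n)/2}d\tau$, and $g$ is the truncated potential of $\chi_E-\frac12$ minus $u$. By \eqref{pot}, $g$ is smooth.

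\begin{lem}\label{smooth}
Let $(E,u)$ be a solution for which $E$ is the subgraph of a $C^{1,\alpha}$ function $\phi$. If $s>\frac12$, assume also that $\p_nu\ne0$ on the graph. Then $\phi\in C^\infty$.
\end{lem}

\begin{proof}
We may assume that $\alpha<1$, and that $\alpha\le-\sigma$ if $s>\frac12$. Let $\phi\in C^t$ for a noninteger $t\ge1+\alpha$. It suffices to show that $\phi\in C^{t'}$ near each point, for all $t'<t+\alpha/2$. We use \eqref{graph} around this point. Let $\delta_h\phi=\phi(\cdot+h)-\phi$, with $|h|$ small. Fix integers $j_0\ge(t+1)/\alpha$ and $k>j_0t$, and set $w=\delta_h^k\phi$. By the characterization of H\"older spaces through finite differences, it is enough to prove that
\begin{equation}\label{goal}
|w|\le C|h|^{t+\alpha/2}\quad\text{in }B_1'.
\end{equation}

\smallskip
\textbf{Step 1 -- Linearization.} Let $G$ be smooth. Let $A$ be a scalar or vector function, bounded in $C^\alpha$, with $|\delta_h^jA|\le\omega$ for $t<j\le k$. Then
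\begin{equation}\label{chain}
\delta_h^k(G\circ A)(x)=\nabla G(A(x))\cdot\delta_h^kA(x)+O(|h|^\alpha\omega+|h|^{t+1}).
\end{equation}
To see this, expand $G$ to order $j_0$ around $A(x)$. The remainder is $O(|h|^{t+1})$ at the points $x+ih$, $0\le i\le k$. To a monomial in $A-A(x)$ of degree between $2$ and $j_0$ we apply the discrete Leibniz rule. In each resulting product, one factor carries at least $k/j_0>t$ differences and the others are $O(|h|^\alpha)$. This proves \eqref{chain}.

On the right side of \eqref{graph} we use \eqref{chain} with $A=(x,\phi)$ and $\omega=C|h|^t$. On the left side we use it with
$$A=A_z=\frac{\phi(\cdot+z)-\phi}{|z|},\qquad\omega=C|h|^{t-1}\min(1,|h|/|z|).$$
With $a(x,z)=\Psi'(A_z(x))$, we obtain in $B_2'$
\begin{equation}\label{Lw}
\mathcal Lw:=\int(w(x+z)-w(x))\,a(x,z)\zeta(z)\,d\mu=(\p_ng)\,w+R.
\end{equation}
Here $|R|\le C|h|^{t+\alpha-\sigma}\big|\log|h|\big|$ if $\sigma\ge0$, and $|R|\le C|h|^{t+\alpha}$ if $\sigma<0$. Note that $c\le a\le1$ and $|\nabla_za|\le C/|z|$. Also, since $k-1>t$, summation by parts gives
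\begin{equation}\label{parts}
\Big|\int w(x+z)b(z)\,dz\Big|\le C|h|^t\|\delta_hb\|_{L^1}
\end{equation}
for any integrable $b$ supported in $\overline{B'}_1$.

\smallskip
\textbf{Step 2 -- The case $\sigma<0$.} Now $\mu$ is locally finite, and on the graph $\int a\zeta\,d\mu+\p_ng=-\p_nu\ne0$. The function $b=a\zeta K(\cdot,0)$ satisfies $\|\delta_hb\|_{L^1}\le C|h|^{-\sigma}$. So \eqref{Lw} and \eqref{parts} give \eqref{goal}.

\smallskip
\textbf{Step 3 -- The case $\sigma\ge0$.} Let $\xi=\zeta(\cdot/2)$ and $W=\xi w$. Then $\mathcal LW-\xi\mathcal Lw$ is the integral in \eqref{parts} with
$$b=(\xi(x+z)-\xi(x))\,a\zeta K(z,0),\qquad\|\delta_hb\|_{L^1}\le C|h|^{1-\sigma}\big|\log|h|\big|.$$
Hence $|\mathcal LW|\le C|W|+C|h|^{t+\alpha-\sigma}\big|\log|h|\big|$. Let $x$ be a maximum point of $|W|$, say with $W(x)>0$. Set $r=|h|^{1-\alpha/2}$ and $k_r=(\zeta(z)-\zeta(z/r))K(z,0)$. Using \eqref{parts} again,
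$$-\mathcal LW(x)\ge c\int(W(x)-W(x+z))k_r\,dz\ge cW(x)\int k_r-C|h|^{t+1}r^{-1-\sigma}.$$
The integral of $k_r$ is at least $cr^{-\sigma}$, and it tends to infinity as $h\to0$, also when $\sigma=0$. So the term $C|W|$ can be absorbed, and
$$W(x)\le Cr^\sigma|h|^{t+\alpha-\sigma}\big|\log|h|\big|+C|h|^{t+1}r^{-1}\le C|h|^{t+\alpha/2},$$
where we used $\sigma<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Replace $E$ by $E\cap B_2$, and translate a point of $\p E\cap B_{3/4}$ to the origin.

If $s<\frac12$ and $r$ is small, then $E/r$ is $\eps$-flat in the direction $e_n$ with $\eps=C(\eps_0/r+(1+M)r^\sigma)$. We choose $r$ and then $\eps_0$ so that $\eps\le\eps_1$.

If $s=\frac12$, then \eqref{pr} and \eqref{half} give
$$p_r\cdot e_n\ge c_0\log(1/r)-C(1+M)-C(r)\eps_0.$$
For $r$ small, \eqref{A1} with $\eps=\eps_1$ is no restriction outside $B_{1/4}$, and it holds inside if $2\eps_0\le\eps_1r$. So $(r,e_n,\eps_1)$ is admissible if we choose first $r$ and then $\eps_0$ small.

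We iterate Lemma \ref{imp1} or Lemma \ref{imp2}. This gives unit vectors $\nu_k$ with $\nu_0=e_n$ and
$$|\nu_{k+1}-\nu_k|\le C\eps_1\rho^{k\beta},\qquad(E\triangle P_{\nu_k})\cap B_{\rho^kr}\subset\{|x\cdot\nu_k|\le\eps_1r\rho^{k(1+\beta)}\}.$$
This holds around every point of $\p E\cap B_{3/4}$, and $\eps_1$ may be taken as small as we like. Hence $E$ is the subgraph of a $C^{1,\beta}$ function in $B_{1/2}$, and Lemma \ref{smooth} concludes the proof.
\end{proof}

\begin{rem}\label{oneside}
When $s=\frac12$, the only bounds on $f$ that we used are $|D^2f|\le M$ in $B_1$ and $\p_nf(0)\ge-M$.
\end{rem}

For a solution $(E,u)$ and $x_0\in\p E$ we define the rescalings
$$E_r=\frac{E-x_0}r,\qquad u_r(x)=\frac{u(x_0+rx)}{r^\gamma},\qquad f_r=K*\chi_{E_r\cap B_2}-u_r.$$
Since $D^2K$ is integrable at infinity and $u_r(0)=0$, there is a universal $C$ such that
\begin{equation}\label{resc}
|D^2f_r|\le C,\qquad|u_r(x)+\nabla f_r(0)\cdot x|\le C\quad\text{in }B_1.
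\end{equation}
This holds for all small $r$, locally uniformly in $x_0$.

We close the section with the analogue of a theorem of Figalli and Valdinoci \cite{FV} on nonlocal minimal surfaces.

\begin{cor}\label{lip}
Let $s\le\frac12$ and let $(E,u)$ be a solution. If $E$ is a Lipschitz subgraph near $0\in\p E$, then $\p E$ is $C^\infty$ near $0$.
\end{cor}

\begin{proof}
Let $s<\frac12$. By \eqref{graph}, the function $w=\delta_h\phi/(L|h|)$ satisfies
$$|w|\le1,\qquad\Big|\int(w(x+z)-w(x))a_h(x,z)\zeta(z)\,d\mu\Big|\le C,\qquad c\le a_h\le1,$$
uniformly in $h$. Lemma \ref{osc}, with $w_\pm=w$ and $\eps=0$, gives $\phi\in C^{1,\alpha}$. Then Lemma \ref{smooth} applies.

Let $s=\frac12$. By \eqref{pr}, for $r_0$ small and fixed,
$$(p_r-p_{r_0})\cdot e_n=\int(K_{r_0}-K_r)(y',\phi(y'))\,dy'\to\infty\quad\text{as }r\to0.$$
Since $\nabla f_r(0)=p_r+O(1)$, also $\p_nf_r(0)\to\infty$. Let $e$ be the direction of $\nabla f_r(0)$. By \eqref{resc}, $\p E_r\cap B_1\subset\{|x\cdot e|\le o(1)\}$. Moreover $e\cdot e_n>0$, and in $B_1$ the set $E_r$ contains the cone $\{x_n<-L|x'|\}$ and misses the opposite cone. So for small $r$ the set $E_r$ satisfies \eqref{flat} in the direction $e$. We conclude by Theorem \ref{T1} and Remark \ref{oneside}.
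\end{proof}

\section{The minimization problem}

In this section $s\in(0,1)$. We express minimality through perturbations of the set $E$, which lets us treat Theorem \ref{T2} and Corollary \ref{C1} together. We write
$$I(\eta)=\iint K(x-z)\eta(x)\eta(z)\,dx\,dz,\qquad I(A)=I(\chi_A).$$

\begin{defn}
A pair $(E,u)$ satisfying \eqref{pot} is \emph{minimizing} in $\Omega$ if for each point of $\Omega$ there are a neighborhood and a constant $\Lambda$ such that
\begin{equation}\label{min}
\int u\eta+\frac12I(\eta)\le\Lambda\|\eta\|_{L^1}^2
\end{equation}
for all $\eta=\chi_F-\chi_E$ supported in that neighborhood.

It is a \emph{global minimizer} if \eqref{min} holds with $\Lambda=0$ for all such $\eta$ with bounded support, and $u=U(\cdot,0)$ with
\begin{equation}\label{rep}
U(X)=l(x)+\int_E\Big[|X-(z,0)|^{\gamma-n}-\chi_{\{|z|>2\}}\big(K(z)-x\cdot\nabla K(z)\big)\Big]dz.
\end{equation}
Here $X=(x,y)$ and $l$ is affine.
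\end{defn}

The integrand in \eqref{rep} is $O(|z|^{\gamma-n-2})$ at infinity, and the form \eqref{rep} is preserved by translations and rescalings.

Let $\D(U,\Phi)=\int_{\{y>0\}}y^{1-\gamma}\nabla U\cdot\nabla\Phi$. We recall two facts from \cite{CS,CSS}. First, there is $c_*>0$ such that, for bounded $\eta$ with compact support, the potential $V_\eta(X)=c_*\int|X-(z,0)|^{\gamma-n}\eta(z)dz$ satisfies
$$\D(V_\eta,\Phi)=\int\eta\,\Phi(\cdot,0),\qquad\D(V_\eta,V_\eta)=c_*I(\eta).$$
Second, weak solutions of $\D(H,\cdot)=0$ in a half ball obey the maximum principle and have smooth traces on its flat part.

\begin{lem}\label{dual}
If $U$ minimizes $J(\cdot,1)$ and $u=U(\cdot,0)$, then $(\{u>0\},u/c_*)$ is minimizing in $B_1$. If $(E,u)$ is minimizing, then $E=\{u>0\}$ up to a null set, and $\p E=\{u=0\}$ has measure zero. If $(E,u)$ is a global minimizer, then $c_*U$ minimizes $J(\cdot,r)$ for all $r$.
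\end{lem}

\begin{proof}
Let $U$ have trace $u$, and let $E=\{u>0\}$. Let $\Phi$ vanish on the spherical part of the boundary and have trace $\varphi$. For any $\eta=\chi_F-\chi_E$,
\begin{equation}\label{Jdiff}
J(U+\Phi)-J(U)\le\frac12\D(\Phi,\Phi)+\D(U,\Phi)-\int_E\varphi-\int\eta(u+\varphi),
\end{equation}
with equality if $F=\{u+\varphi>0\}$.

Suppose that $U$ is a minimizer. Taking $\eta=0$ we find $\D(U,\Phi)=\int_E\varphi$ for all $\Phi$, and \eqref{pot} follows for $u/c_*$. Given $\eta$ supported in $B_R$, $R<1$, let $\Phi=V_\eta-H$, where $\D(H,\cdot)=0$ and $H=V_\eta$ on the spherical part. Then $|H|\le C(R)\|\eta\|_{L^1}$ and $\D(\Phi,\Phi)=\int\eta\varphi$. Thus \eqref{Jdiff} gives $\int u\eta+\frac12\int\eta\varphi\le0$, which implies \eqref{min} for $u/c_*$.

Next let $(E,u)$ be minimizing. For small $r$, \eqref{min} gives
\begin{equation}\label{nondeg}
\int_Au\ge cr^{\gamma-n}|A|^2\quad\text{for all }A\subset E\cap B_r(x_0),
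\end{equation}
and the same for $-u$ and $\C E$. Hence $u>0$ a.e.\ in $E$ and $u<0$ a.e.\ in $\C E$. By continuity, $u=0$ on $\p E$. If $u(x_0)=0$ and $x_0\notin\p E$, then $u$ is smooth and has one sign near $x_0$. Then $|u|\le Cr^2$ in $B_r(x_0)$, which contradicts \eqref{nondeg} for $A=B_r(x_0)$.

Finally, for a global minimizer we apply the equality case of \eqref{Jdiff} to $c_*U$. We have $\D(c_*U,\Phi)=\int_E\varphi$ and $\int\eta\varphi\le\frac12\D(\Phi,\Phi)+\frac{c_*}2I(\eta)$. So the right side is nonnegative by \eqref{min}.
\end{proof}

In particular, minimizing pairs are solutions. If $s\le\frac12$, we let $\Sigma$ be the set of points of $\p E$ near which $E$ is not a smooth domain. If $s>\frac12$, then $u\in C^{1,\gamma-1}$ and we let $\Sigma=\{u=|\nabla u|=0\}$. In both cases $\Sigma$ is relatively closed and $\p E\setminus\Sigma$ is smooth; for $s>\frac12$ this follows from Lemma \ref{smooth}.

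\begin{lem}\label{blow}
Let $(E,u)$ be minimizing, $x_0\in\Sigma$ and $r_k\to0$. Along a subsequence, $u_{r_k}\to u_0$ locally uniformly and $E_{r_k}\to E_0$ in $L^1_{loc}$. Moreover:
\begin{enumerate}
\item $(E_0,u_0)$ is a global minimizer;
\item limits of singular points of $E_{r_k}$ are singular points of $E_0$;
\item if $(E,u)$ is a global minimizer, then $u_0$ is homogeneous of degree $\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
We first claim that for small $r$, locally uniformly in $x_0\in\Sigma$,
\begin{equation}\label{univ}
|f_r|+|\nabla f_r|+|D^2f_r|\le C\quad\text{in }B_1,\qquad C\text{ universal}.
\end{equation}
By \eqref{resc} we only need to bound $\nabla f_r(0)$. For $s<\frac12$ the bound holds because $\nabla K$ is integrable at infinity. For $s>\frac12$ it follows from $\nabla u_r(0)=0$. For $s=\frac12$, if $|\nabla f_r(0)|$ were large, then by \eqref{resc} the set $E_r=\{u_r>0\}$ would satisfy \eqref{flat} in the direction of $\nabla f_r(0)$. By Remark \ref{oneside} this contradicts $x_0\in\Sigma$.

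(1) Replace $E$ by its intersection with a small ball around $x_0$. Up to an error $O(r^{2-\gamma}|x|^2)$, the function $u_r$ is given by \eqref{rep} for the set $E_r$, with $l=-f_r(0)-\nabla f_r(0)\cdot x$. By \eqref{univ}, a subsequence of $u_{r_k}$ converges locally uniformly, and in $C^1_{loc}$ if $s>\frac12$. The rescaled pairs satisfy \eqref{min} with the constant $\Lambda r^{n-\gamma}\to0$. Let $Z=\{u_0=0\}\cap B_R$. Applying \eqref{nondeg} to $Z\cap E_{r_k}$ and $Z\setminus E_{r_k}$, we get $c(R)|Z|^2\le\int_Z|u_{r_k}|\to0$. Hence $E_{r_k}\to E_0=\{u_0>0\}$ in $L^1_{loc}$, and \eqref{min}, \eqref{rep} pass to the limit.

(2) For $s>\frac12$ this follows from the $C^1$ convergence. Let $s\le\frac12$, and let $x_k\to\bar x$ be singular points of $E_{r_k}$. Then $u_0(\bar x)=0$, so $\bar x\in\p E_0$. Suppose that $E_0$ is smooth near $\bar x$. Since $u_0\ne0$ off $\p E_0$, for a small fixed $\rho$ and large $k$ the set $(E_{r_k}-x_k)/\rho$ satisfies \eqref{flat} after a rotation. In view of \eqref{univ}, this contradicts Theorem \ref{T1}.

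(3) Let $x_0=0$ and $V=c_*U$, which minimizes $J$ by Lemma \ref{dual}. The Weiss formula \cite[Proposition 2.12]{AS} states that
$$\mathcal W(r)=\frac{J(V,r)}{r^{n+\gamma}}-\frac\gamma{2r^{n+\gamma+1}}\int_{S_r^+}y^{1-\gamma}V^2$$
satisfies
$$\mathcal W'(r)=\frac1{r^{n+\gamma+2}}\int_{S_r^+}y^{1-\gamma}(X\cdot\nabla V-\gamma V)^2,$$
where $S_r^+$ is the half sphere. By \eqref{rep} and \eqref{univ}, $|V|\le C|X|^\gamma$ near $0$, so $\mathcal W(0^+)$ is finite. Along a subsequence, $r_k^{-\gamma}V(r_kX)$ converges locally uniformly, and smoothly in $\{y>0\}$. Integrating $\mathcal W'$ over $(0,Rr_k)$, we see that the limit is homogeneous of degree $\gamma$.
\end{proof}

The main step towards the bound on $\Sigma$ is to exclude narrow sectors in the plane. We bound $|u|$ in such a sector by an explicit barrier, and then remove two thin layers along its sides.

\begin{prop}\label{sector}
Let $n=2$ and let $S=\{0<\theta<\ell\}$ in polar coordinates. Let $w\in C(\overline S)\cap C^2(S)$ be homogeneous of degree $\gamma$, with $w=0$ on $\p S$. Assume that
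\begin{gather}
-\Delta w(x)\le\int_{\C S}\Delta K(x-z)\,dz\quad\text{in }S,\label{S1}\\
\int_Aw\ge\frac12I(A)\quad\text{for all bounded }A\subset S.\label{S2}
\end{gather}
Then $\ell>\pi/2$.
\end{prop}

\begin{proof}
Suppose that $\ell\le\pi/2$.

\smallskip
\textbf{Step 1 -- The barrier.} Let $W_p=\int_0^\pi\sin^pt\,dt$. We have $\Delta K>0$ away from $0$, and for $x_2>0$
$$\int_{\{z_2<0\}}\Delta K(x-z)\,dz=\kappa x_2^{\gamma-2},\qquad\kappa=(2-\gamma)W_{2-\gamma}.$$
Let $d_0=r\sin\theta$ and $d_1=r\sin(\ell-\theta)$. Since $\C S$ is the union of two half planes, \eqref{S1} gives $-\Delta w\le\kappa(d_0^{\gamma-2}+d_1^{\gamma-2})$. For $\gamma\ne1$ define
$$v=\frac a\gamma\Big(d_0^\gamma+d_1^\gamma-r^\gamma\sin^\gamma\ell\,\frac{\cos(\gamma(\theta-\ell/2))}{\cos(\gamma\ell/2)}\Big),\qquad a=\frac\kappa{1-\gamma}.$$
The bracket vanishes identically when $\gamma=1$. So $v$ has a locally uniform limit in $\overline S$ as $\gamma\to1$, which we take as its definition for $\gamma=1$. In all cases $v$ is homogeneous of degree $\gamma$, vanishes on $\p S$, and solves $-\Delta v=\kappa(d_0^{\gamma-2}+d_1^{\gamma-2})$. As $\gamma\ell<\pi$, the operator $\p_\theta^2+\gamma^2$ obeys the maximum principle on $(0,\ell)$. Hence $w\le v$.

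The function $\tilde v=v-\frac a\gamma x_2^\gamma$, defined for $\gamma\neq1$, is smooth across the ray $\theta=0$. On this ray
$$\tilde v=0,\qquad\p_2\tilde v=-aq\,x_1^{\gamma-1},\qquad q=\sin^{\gamma-1}\ell\,\frac{\cos((1-\gamma/2)\ell)}{\cos(\gamma\ell/2)}.$$
Both factors of $q$ decrease in $\ell$ if $\gamma<1$ and increase if $\gamma>1$, while $a$ has the sign of $1-\gamma$. Comparing with $\ell=\pi/2$, we find
$$aq\ge a\tau,\qquad\tau=\tan(\gamma\pi/4).$$

\smallskip
\textbf{Step 2 -- The perturbation.} Let $0\le\psi\in C_c^\infty(0,\infty)$ and $A_0=\{0<x_2<t\psi(x_1)\}$. Let $A_1$ be the reflection of $A_0$ in the bisector of $S$. For small $t>0$ these are disjoint subsets of $S$. By \eqref{S2} and $w\le v$,
\begin{equation}\label{Theta}
0\le\Theta(t):=2\int_{A_0}v-I(A_0)-\iint_{A_0\times A_1}K(x-z)\,dx\,dz.
\end{equation}
For real $x,z$ set $k_0=|x-z|^{\gamma-2}$ and $k_1=(x^2+z^2)^{\gamma/2-1}$. Since $\ell\le\pi/2$,
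$$\iint_{A_0\times A_1}K\ge t^2\iint\psi(x)\psi(z)k_1-Ct^3,\qquad2\int_{A_0}\tilde v\le-a\tau t^2\int\psi^2x^{\gamma-1}+Ct^3.$$
If $\gamma<1$, then $a=W_{-\gamma}$ and $\frac a\gamma x_2^\gamma=\int_{\{0<z_2<x_2\}}K(x-z)dz$. Therefore
\begin{align*}
2\int_{A_0}\frac a\gamma x_2^\gamma-I(A_0)&=2\iint_{\{t\psi(z_1)<z_2<x_2<t\psi(x_1)\}}K(x-z)\,dx\,dz\\
&\le\frac{t^2}2\iint_{\R\times\R}(\psi(x)-\psi(z))^2k_0.
\end{align*}
If $\gamma>1$, the left side equals $-t^2\iint\psi(x)\psi(z)k_0+o(t^2)$.

We now make the ground state substitution used for Hardy inequalities (see \cite{FS}). Write $\psi=h\xi$ with $h=x^{-\gamma/2}$. For $x,z>0$,
\begin{align*}
(\psi(x)-\psi(z))^2={}&h(x)h(z)(\xi(x)-\xi(z))^2\\
&+(h(x)-h(z))\big(h(x)\xi^2(x)-h(z)\xi^2(z)\big),\\
2\psi(x)\psi(z)={}&h(x)h(z)\big(\xi^2(x)+\xi^2(z)-(\xi(x)-\xi(z))^2\big).
\end{align*}
For $\gamma\ne1$ we obtain $\Theta(t)\le t^2Q+o(t^2)$, where
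\begin{equation}\label{Q}
Q=\frac12\int_0^\infty\!\!\int_0^\infty\frac{k_0+k_1}{(xz)^{\gamma/2}}(\xi(x)-\xi(z))^2\,dx\,dz+(b_0-a\tau-b_1)\int_0^\infty\xi^2\frac{dx}x.
\end{equation}
The constants are
$$b_1=\int_0^\infty\rho^{-\gamma/2}(1+\rho^2)^{\gamma/2-1}d\rho=\int_0^{\pi/2}(\sin\theta\cos\theta)^{-\gamma/2}d\theta$$
and, after the change of variables $\rho\mapsto1/\rho$ on $(1,\infty)$,
$$b_0=\begin{cases}\dfrac1{1-\gamma}+\displaystyle\int_0^1\rho^{-\gamma}(1-\rho^{\gamma/2})^2(1-\rho)^{\gamma-2}d\rho&\text{if }\gamma<1,\\[3mm]
-2\displaystyle\int_0^1\rho^{-\gamma/2}(1-\rho)^{\gamma-2}d\rho&\text{if }\gamma>1.\end{cases}$$
The term $1/(1-\gamma)$ comes from the pairs $(x,z)$ with $xz<0$.

\smallskip
\textbf{Step 3 -- The sign of the constant.} The mean of $\log(\sin\theta\cos\theta)$ over $(0,\pi/2)$ is $-\log4$. By Jensen's inequality,
$$b_1\ge2^\gamma\,\frac\pi2\ge\frac\pi2+\gamma.$$

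Let $\gamma<1$. On $(0,1)$ we have $(1-\rho^{\gamma/2})^2(1-\rho)^{\gamma-2}\le(1+\sqrt\rho)^{-2}\le1-\frac34\sqrt\rho$. Hence
$$b_0\le\frac2{1-\gamma}-\frac3{6-4\gamma}\le\frac2{1-\gamma}-\frac12-\frac\gamma3.$$
Since $\sin t\le t$,
$$a\ge\frac{2(\pi/2)^{1-\gamma}}{1-\gamma}\ge\frac2{1-\gamma}+2\log\frac\pi2\ge\frac2{1-\gamma}+\frac23.$$
By convexity of the tangent, $\tau\le\gamma$ and $\frac{1-\tau}{1+\tau}=\tan\frac{(1-\gamma)\pi}4\le1-\gamma$. Altogether
\begin{equation}\label{neg}
b_0-a\tau-b_1\le2(1+\tau)-\frac23\tau-\frac12-\frac\gamma3-\frac\pi2-\gamma\le\frac{3-\pi}2<0.
\end{equation}

Let $\gamma=1+\delta>1$. Then $b_0\le-2/\delta$ and $b_1>\pi$. We use the Wallis identity $(1-\delta)W_{1-\delta}W_{-\delta}=2\pi$ and the bound
$$W_{-\delta}\ge\int_0^\pi|\cot t|^\delta dt=\frac\pi{\cos(\pi\delta/2)}.$$
They give $\kappa\le2\cos(\pi\delta/2)$, so
$$-a\tau=\frac\kappa\delta\,\frac{1+\sin(\pi\delta/2)}{\cos(\pi\delta/2)}\le\frac2\delta+\pi.$$
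Thus $b_0-a\tau-b_1<0$ in this case as well.

\smallskip
\textbf{Step 4 -- Conclusion.} Take $\xi(x)=\zeta(R^{-1}\log x)$. Then $\int\xi^2dx/x\ge R$. We have $k_1\le k_0$, and in logarithmic variables $(xz)^{-\gamma/2}k_0\,dx\,dz$ becomes the convolution kernel $|2\sinh(\cdot/2)|^{\gamma-2}$. So the first term in \eqref{Q} is at most $C/R$. For $\gamma\ne1$ and $R$ large we get $Q<0$, which contradicts \eqref{Theta}.

It remains to treat $\gamma=1$. The quantity $\Theta(t)$ does not involve $w$, and for fixed $\ell,\xi,t$ it is continuous in $\gamma$. For $\gamma\in[\frac12,1)$ the bound $C/R$ is uniform, so by \eqref{neg} one choice of $R$ gives $Q\le-1$ for all these $\gamma$. The errors $Ct^3$ in Step 2 are also uniform. Indeed, $\tilde v$ is $a/\gamma$ times a function which is smooth in $(x,\gamma)$ near $A_0$ and equals $-x_2$ at $\gamma=1$, so $D^2\tilde v$ stays bounded. Hence $\Theta(t)\le-t^2/2$ for a fixed small $t$ and all $\gamma\in[\frac12,1)$. Letting $\gamma\to1$ we contradict \eqref{Theta}.
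\end{proof}

In three dimensions the situation is different.

\begin{prop}\label{example}
Let $n=3$. For $s$ close to $1$ there is $\lambda\in(\frac12,1)$ such that the cone $E=\{|x_3|>\lambda|x'|\}$, with a suitable $u$, is a global minimizer.
\end{prop}

\begin{proof}
For $\lambda\in[\frac12,1]$ and $\gamma\in[\frac32,2)$ let
$$u(x)=\int_E\big(\tfrac12K(z-x)+\tfrac12K(z+x)-K(z)\big)dz.$$
This function is even, axially symmetric and homogeneous of degree $\gamma$. Since $E=-E$, it has the form \eqref{rep}. By Taylor's formula in $\{|z|>4\}$,
$$u(x)=\frac{4^{\gamma-2}}{2(2-\gamma)}\int_{E\cap\p B_1}D^2K(\omega)x\cdot x\,d\omega+O(1)\quad\text{in }C^1(B_2),$$
uniformly in $\lambda$ and $\gamma$. As $\gamma\to2$ the integrand tends to $3(\omega\cdot x)^2-|x|^2$. Therefore, in $C^1(B_2)$ and uniformly in $\lambda$,
\begin{equation}\label{lim}
(2-\gamma)u\to\pi\lambda(1+\lambda^2)^{-3/2}\,(2x_3^2-|x'|^2).
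\end{equation}
For $\gamma$ near $2$, the value $u(1,0,\lambda)$ is negative when $\lambda=\frac12$ and positive when $\lambda=1$. We choose $\lambda$ so that it vanishes. Then $u=0$ on $\p E$, and $\lambda\to1/\sqrt2$ as $\gamma\to2$. On the unit sphere, the limit in \eqref{lim} is a function of the latitude with simple zeros. So for $\gamma$ near $2$
$$\frac{u(x)}{|x_3|-\lambda|x'|}\ge\frac c{2-\gamma}|x|^{\gamma-1}\quad\text{off }\p E.$$
Here and below the constants do not depend on $\gamma$.

Let $\eta=\chi_F-\chi_E$ have bounded support, and let $\psi(x')=\int|\eta|\,dx_3$. On a vertical line, the set where $\big||x_3|-\lambda|x'|\big|<t$ has length at most $4t$. Hence
$$-\int u\eta=\int|u||\eta|\ge\frac c{8(2-\gamma)}\int_{\R^2}|x'|^{\gamma-1}\psi^2dx'.$$
On the other hand, by the Cauchy--Schwarz inequality,
$$I(\eta)\le\iint\frac{\psi(x')\psi(z')}{|x'-z'|^{3-\gamma}}\le\iint\frac{\psi^2(x')}{|x'-z'|^{3-\gamma}}\frac{|x'|^{3/2}}{|z'|^{3/2}}\le C\int_{\R^2}|x'|^{\gamma-1}\psi^2dx'.$$
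So \eqref{min} holds with $\Lambda=0$ when $2-\gamma$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We prove the bound on $\Sigma$ for every minimizing pair. By Lemma \ref{dual} this gives the first part of the theorem.

\smallskip
\textbf{Step 1.} Suppose that $\mathcal H^d(\Sigma)>0$ for some $d\ge0$ with $d>n-3$. We apply Federer's dimension reduction (see \cite[Chapter 11]{G}). At $\mathcal H^d$-almost every point of $\Sigma$, the content $\mathcal H^d_\infty$ of $\Sigma$ has positive upper density. By Lemma \ref{blow}, some blow-up at such a point is a global minimizer with $\mathcal H^d(\Sigma)>0$. A second blow-up is also homogeneous. If it is invariant along a subspace of dimension at most $n-3$, we blow up at a density point outside this subspace and gain one direction of invariance.

In finitely many steps we reach a homogeneous global minimizer $(E,u)$ which depends only on $(x_1,x_2)$ and has $0\in\Sigma$.

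\smallskip
\textbf{Step 2.} We differentiate \eqref{rep} and use that $\Delta(K*\chi_{B_R})\to0$ locally as $R\to\infty$. This gives
\begin{equation}\label{lap}
-\Delta u(x)=\int_{\C E}\Delta K(x-z)\,dz>0\quad\text{in }\{u>0\},
\end{equation}
and the same for $-u$, with $E$ in place of $\C E$. Integration in $x_3,\dots,x_n$ turns $K$ and $\Delta K$ into the corresponding planar kernels, times one and the same constant. We divide $u$ by this constant and regard it as a function on $\R^2$.

Each component $S$ of $\{u\ne0\}$ is a sector, and $w=|u|$ satisfies \eqref{S1} there by \eqref{lap}. It also satisfies \eqref{S2}. To see this, apply \eqref{min} with $|\eta|$ the characteristic function of $A\times(0,R)^{n-2}$, divide by $R^{n-2}$, and let $R\to\infty$. By Proposition \ref{sector} there are at most three sectors. Since $\{u=0\}=\p E$, both signs occur and adjacent sectors have opposite signs. So there are exactly two.

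If $s\le\frac12$, then $E$ is a Lipschitz subgraph, and Corollary \ref{lip} contradicts $0\in\Sigma$. If $s>\frac12$, write $|u|=r^\gamma g(\theta)$. By \eqref{lap}, $g''+\gamma^2g<0$ in each sector. By Sturm comparison each opening is at most $\pi/\gamma<\pi$, which is again a contradiction.

\smallskip
\textbf{Step 3.} For $s$ close to $1$, Proposition \ref{example} and Lemma \ref{dual} give a minimizer of $J$ for $n=3$ whose free boundary is a double cone. Extend it to $n>3$ so that it is constant in the new variables. By Fubini's theorem it is still a minimizer, and its free boundary is singular along $\{0\}\times\R^{n-3}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Part (1) is a case of Corollary \ref{lip}. For part (2), let $\mathcal E(E)=\frac12\iint_{E\times E}G$ and $g=(g_1,g_2)=(1,|x|^2)$. Fix $x_0\in D$ and consider the linear map
$$Y\mapsto\Big(\int_E\operatorname{div}(g_iY)\Big)_{i=1,2},\qquad Y\in C_c^\infty(D\setminus\{x_0\};\R^2).$$
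If it is not onto, then $(c_1+c_2|x|^2)\nabla\chi_E=0$ in $D\setminus\{x_0\}$ for some $(c_1,c_2)\ne0$. Then $\chi_E$ is locally constant in $D$ off a circle, and we are done.

Otherwise choose $Y_1,Y_2$ with independent images, and let $E^t$ be the image of $E$ under $x+t_1Y_1+t_2Y_2$. The map $t\mapsto\int_{E^t}g$ is a local diffeomorphism at $0$. A change of variables shows that $t\mapsto\mathcal E(E^t)$ is smooth.

Let $\eta=\chi_F-\chi_E$ be supported in a small ball around $x_0$, at positive distance from the supports of $Y_1$ and $Y_2$. There is $t$, with $|t|\le C\|\eta\|_{L^1}$, such that the set with characteristic function $\chi_{E^t}+\eta$ satisfies both constraints. For some $\omega\in\R^2$ independent of $\eta$, the energy of this set is
$$\mathcal E(E)+\int u\eta+\frac12I(\eta)+O(\|\eta\|_{L^1}^2),\qquad u=\int_EG(\cdot,y)\,dy-\omega\cdot g.$$
Since $E$ is a maximizer, $(E,u)$ is minimizing near $x_0$. The proof of Theorem \ref{T2} shows that its singular set is empty.
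\end{proof}

\end{document}
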